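\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,float,algorithm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ARC}{\operatorname{ARC}}
\newcommand{\LRC}{\operatorname{LRC}}
\newcommand{\ZLC}{\operatorname{ZLC}}
\newcommand{\sZLC}{\operatorname{sZLC}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Dig}{\operatorname{Dig}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Ppoly}{\mathsf{P/poly}}

\title{Stringological sequence prediction with lookahead:\\
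Zipline programs, automaticity and a limit on compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{K2} gave a polynomial-time predictor that makes $O(m\log n)$ mistakes on words of length $n$ and arithmetic repetition complexity $m$. She asked whether zipline complexity admits a similar predictor, and whether hers can be made space efficient. We answer both questions. A single polynomial-time predictor retains her bound, makes $O(m\log n\log\log n)$ mistakes on words of zipline complexity $m$, and makes finitely many mistakes on every mix-automatic sequence. The best previous bound for zipline complexity was $O(m\,n^{1/4}\log n)$. On the other hand, arithmetic repetition complexity has no computationally efficient predictor with few mistakes unless $\PSPACE\subseteq\Ppoly$. We do obtain one for synchronous zipline programs with boundedly many distinct arities. For right-to-left automata that read unpadded digits, we obtain the optimal mistake bound, which is independent of $n$.
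\end{abstract}

\section{Introduction}

A sequence predictor guesses each symbol of a word before seeing it. One would like a predictor that is fast, that provably errs rarely, and that does so on a rich class of deterministic sequences. \citet{K1,K2,K3} made this precise by means of word complexity measures. On a word of length $n$ and complexity $m$, the predictor should run in polynomial time and make $m\poly(\log n)$ mistakes. Ideally it should also satisfy a \emph{compression bound}: its state, and hence its time per symbol, should be $\poly(m,\log n)$.

\citet{K2} proved two theorems of this kind. For right-to-left (RTL) $k$-automaticity, her Tabular Plurality algorithm makes $O(km\log(km)\log n)$ mistakes and has a compression bound. For the more expressive arithmetic repetition complexity (ARC), her ARC-MUWU algorithm makes $O(m\log n)$ mistakes and has no compression bound. She left open whether ARC admits one. She also left open whether a quasilinear mistake bound is attainable in polynomial time for zipline complexity (ZLC), the analogue of grammar size in which words are interleaved instead of concatenated.

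Two later papers bear on these questions. \citet{Mayer} proved that $\ARC(x)\le 2n^{1/4}\ZLC(x)$ and that the exponent is optimal. This gives $O(m\,n^{1/4}\log n)$ mistakes for ZLC, and shows that a comparison with ARC can give essentially no more. \citet{K3} obtained a compression bound for \emph{layered} zipline programs over a fixed set of arities, and asked whether such a loss of expressivity is unavoidable.

Our main result removes the factor $n^{1/4}$. An arithmetic repetition system justifies each symbol by a direct copy from the past. We allow a chain of copies that passes through positions \emph{not yet observed}, provided that each equation in the chain has been verified up to the point where it is used. We call the resulting measure \emph{lookahead repetition complexity} (LRC). It is at most a constant times both ARC and ZLC. We give a polynomial-time predictor that makes $O(m\log n\log(2D))$ mistakes when the chains have length at most $D$ (Theorem~\ref{thm:main}). The case $D=1$ recovers the bound of ARC-MUWU, and zipline programs have $D=O(\log n)$.

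We then turn to compression. If ARC has a predictor with a compression bound and $\poly(m,\log n)$ mistakes, then $\PSPACE\subseteq\Ppoly$. Some hypothesis is needed, because such a predictor exists if $\mathsf P=\PSPACE$ (Theorem~\ref{thm:hard}). On the positive side, lookahead gives a compression bound for synchronous programs that need not be layered and whose arities are unknown, as long as few distinct arities occur on each path (Theorem~\ref{thm:sync}). This covers every mix-automatic sequence.

We also sharpen the theorem on RTL automaticity (Theorem~\ref{thm:kp}). For automata with $\kappa$ states that read the digits without padding, we get $O(k\kappa\log\kappa)$ mistakes with no factor $\log n$, and this is optimal.

Our main algorithm combines the mistake-unaware weight update of \citet{Joshi}, on which ARC-MUWU is based, with the minimum $p$-seminorm interpolation of \citet{HL}. Raising weights across a bottleneck is an idea from online network design \citep{Alon}. The two methods are joined by a discrete form of the classical Caccioppoli inequality. Other sources are credited where they are used.

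Some gaps remain. For ZLC our lower bound is $\Omega(m\log m)$, so the upper bound is off by $\log\log n$ when $m=n^{\Omega(1)}$ and by more when $m$ is small. We do not know whether ZLC, or its unrestricted synchronous version, admits a compression bound. For padded automata we do not remove the factor $\log_k n$.

\section{Setting}

We use the framework of \citet{K2}.

\subsection{Preliminaries and Notation}

The alphabet $\Sigma$ is fixed and finite, with $|\Sigma|\ge2$. We write $[t]=\{0,\dots,t-1\}$. Words are indexed from $0$, $x[:t]$ is the prefix of length $t$, and $\sqsubseteq$ is the prefix relation. The base of $\log$ is $2$. A \emph{progression} is a map $\alpha(\ell)=a+r\ell$ on $\mathbb N$, with integer \emph{start} $a\ge0$ and \emph{step} $\st(\alpha)=r\ge1$.

\subsection{The Prediction Protocol}

A predictor $\Pi$ is a deterministic machine whose state is a binary string. In round $t$ it computes a guess $\hat x_t$ from its state, receives $x[t]$, and updates the state. On a finite word $x$, its number of wrong guesses is $M_\Pi(x)$, and the largest length of its state is $S_\Pi(x)$.

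\subsection{Efficiency Criteria}

\begin{definition}
Let $C:\Sigma^*\to\mathbb N$ be a complexity measure. The predictor $\Pi$ is
\begin{itemize}
\item \emph{statistically efficient} for $C$ if $M_\Pi(x)\le(C(x)+1)\poly(\log|x|)$;
\item \emph{computationally feasible} if guesses and updates take time polynomial in the length of the state, and $S_\Pi(x)\le\poly(|x|)$;
\item \emph{computationally efficient} for $C$ if it is feasible and $S_\Pi(x)\le\poly(C(x),\log|x|)$.
\end{itemize}
\end{definition}

\section{Automaticity}

Fix $k\ge2$. Let $\Dig_k(t)$ list the base-$k$ digits of $t$, least significant first and ending at the last nonzero digit. A DFAO is a deterministic finite automaton with an output symbol at each state.

\begin{definition}
Let $x\in\Sigma^n$. The \emph{RTL automaticity} $\mathrm{AC}^{\mathrm R}_k(x)$ is the least number of states of a DFAO that, for some $L'$ with $n\le k^{L'}$ and all $t<n$, outputs $x[t]$ on $\Dig_k(t)$ padded with zeros to length $L'$. The \emph{canonical automaticity} $\mathrm{AC}^{\mathrm C}_k(x)$ is defined in the same way without padding.
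\end{definition}

By the usual definition of a $k$-automatic sequence, its prefixes have bounded $\mathrm{AC}^{\mathrm C}_k$. In general, with $L=\lceil\log_k n\rceil$,
\begin{equation}\label{eq:pad}
\mathrm{AC}^{\mathrm C}_k(x)\le(L+1)\,\mathrm{AC}^{\mathrm R}_k(x),
\end{equation}
since an automaton can count the digits it has read and let its output account for the missing zeros.

\subsection{Kernel Plurality Algorithm}

For $w\in[k]^*$, put $\rho_w(\ell)=k^{|w|}\ell+\sum_i w[i]k^i$. Write $w'\prec w$ if $\rho_{w'}(1)<\rho_w(1)$. This orders words by length and then by value, and it implies $\rho_{w'}(\ell)<\rho_w(\ell)$ for all $\ell\ge1$. At time $t$, we say that $w'$ \emph{covers} $w$ if $w'\prec w$ and
\[
x[\rho_{w'}(\ell)]=x[\rho_w(\ell)]\qquad\text{for all }\ell\ge1\text{ with }\rho_w(\ell)<t.
\]
Let $U_t$ be the set of uncovered words. Let $V_t$ consist of the empty word and all one-digit extensions of words in $U_t$.

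\begin{algorithm}[H]
\caption{KP Predict($t$), for $t\ge1$}\label{alg:kp}
\begin{enumerate}\itemsep0pt
\item $b\leftarrow$ the shortest prefix of $\Dig_k(t)$ outside $U_t$;\quad $\ell\leftarrow\lfloor t/k^{|b|}\rfloor$
\item \textbf{if} $\ell=0$ \textbf{then return} a fixed symbol
\item \textbf{return} the most frequent value of $x[\rho_e(\ell)]$ over the words $e\in V_t$ that cover $b$
\end{enumerate}
\end{algorithm}

This is the \emph{full} variant. In the \emph{layered} variant, covering also requires $|w'|=|w|$, and only words no longer than $\Dig_k(t)$ are considered. Kernel Plurality (KP) runs both and follows the one with fewer mistakes so far. The layered variant is essentially Tabular Plurality. Representing states by least access words is a standard device in learning automata from ordered examples \citep{PF}.

\begin{theorem}\label{thm:kp}
KP is statistically and computationally efficient for both $\mathrm{AC}^{\mathrm R}_k$ and $\mathrm{AC}^{\mathrm C}_k$. Let $n\ge2$, $x\in\Sigma^n$, $m=\mathrm{AC}^{\mathrm R}_k(x)$ and $\kappa=\mathrm{AC}^{\mathrm C}_k(x)$. Then:
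\begin{enumerate}
\item \textbf{Statistical Efficiency:} $M_{\mathrm{KP}}(x)=O\bigl(\min\{k\kappa\log(2\kappa),\ km\log(2m)\lceil\log_k n\rceil\}\bigr)$.
\item \textbf{Computational Efficiency:} $S_{\mathrm{KP}}(x)=O(k\kappa\log(2\kappa)+\log n)$.
\end{enumerate}
\end{theorem}

The running time is polynomial in $k$. For $m\ge2$, neither bound is of larger order than its counterpart in \citet[Theorem~3.4]{K2}. For the state size, this follows from \eqref{eq:pad} and $k\log L=O((k+L)\log k)$. The mistake bound in terms of $\kappa$ is optimal up to a constant factor.

\begin{proposition}\label{prp:lower}
For all $k\ge2$, $b\ge1$ and every predictor, there is a word with both automaticities at most $3\cdot2^b$ on which the predictor makes at least $kb2^b/4$ mistakes. For $k=2$, the word can be taken to be the value of a synchronous zipline program (Definition~\ref{def:zlp}) of size $O(2^b)$ with all arities $2$.
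\end{proposition}

Both statements are proved in Appendix~\ref{app:kp}.

\section{Lookahead Repetition Complexity}

\subsection{Lookahead Repetition Systems}

An \emph{arithmetic repetition system} for $x\in\Sigma^n$ consists of \emph{literals}, each giving the symbol at one position, and \emph{equations}. An equation asserts $x[\alpha(\ell)]=x[\beta(\ell)]$ for two progressions and all $\ell$ below a given length, with all positions in $[n]$. Every position must have a literal or be of the form $\beta(\ell)>\alpha(\ell)$ in some equation. $\ARC(x)$ is the least total number of literals and equations. We relax the requirement that the source of a copy lies in the past.

A \emph{rule} is a pair $h=(\alpha,\beta)$ of progressions. Its \emph{height} $\|h\|$ is the largest of the two starts and the two steps. Its \emph{links} are the pairs $\{\alpha(\ell),\beta(\ell)\}$ for $\ell=0,1,\dots$ At time $t$, a link is \emph{resolved} if it lies inside $[t]$. The \emph{current link} of $h$ is its first unresolved link, and $h$ is \emph{live} if each of its resolved links joins equal symbols of $x$.

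\begin{definition}
A \emph{lookahead repetition system} of \emph{depth} $D\ge1$ for $x\in\Sigma^n$ is a finite set $H$ of rules with the following property. For every $1\le t<n$, there is a path of at most $D$ edges from $t$ to a position in $[t]$, and each of its edges is the current link of a rule $h\in H$ that is live at time $t$ and has $\|h\|\le2t$. The \emph{lookahead repetition complexity} $\LRC(x)$ is the least size $|H|$ of such a system, of any depth.
\end{definition}

The \emph{anchor} of a position $z\ge1$ is the rule $e_z=(\ell\mapsto\ell,\ \ell\mapsto z+\ell)$. At all times $t\le z$ it is live, with current link $\{0,z\}$. Hence $\LRC(x)\le|x|$. Clearly LRC does not increase when passing to a prefix. Each rule has one current link, so we may always take $D\le|H|$ when $n\ge2$.

\subsection{Upper Bounds on LRC}

The word $\operatorname{zip}(u_0,\dots,u_{d-1})$ has the symbol $u_j[\ell]$ at position $d\ell+j$, and ends at the first position where this is undefined.

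\begin{definition}\label{def:zlp}
A \emph{zipline program} $P$ is an acyclic graph with a root $q_0$ from which all vertices are reachable. Each vertex $q$ has a list $\delta(q)$ of $d_q\ge2$ children, each a vertex or a symbol. We call $d_q$ the \emph{arity} of $q$. The value of a symbol is itself, the value $\val_P(q)$ of a vertex is the zip of the values of its children, and $\val(P)=\val_P(q_0)$. The \emph{size} of $P$ is $\sum_q d_q$. $\ZLC(x)$ is the least size of a program with $x\sqsubseteq\val(P)$. A program is \emph{synchronous} if, for each vertex, all paths from the root to it have the same product of arities.
\end{definition}

\begin{definition}[\citealp{EGH}]
A \emph{mix-automaton} $A$ has finitely many states $q$, each with an output $\tau(q)$ and a list $\delta(q)$ of $d_q\ge2$ states, and an initial state $q_0$. Its size is $\sum_q d_q$. It defines infinite sequences $y_q$ by $y_q[0]=\tau(q)$ and
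\[
y_q[d_q\ell+j]=y_{\delta(q)[j]}[\ell]\qquad(j<d_q,\ \ d_q\ell+j>0).
\]
The sequence $\val(A)=y_{q_0}$ is called \emph{mix-automatic}.
\end{definition}

\begin{proposition}\label{prp:upper}
Let $n\ge2$ and $x\in\Sigma^n$.
\begin{enumerate}
\item $x$ has a lookahead repetition system of depth $1$ and size at most $2\ARC(x)$.
\item If $x\sqsubseteq\val(A)$ for a mix-automaton of size $m$, then $x$ has a system of size at most $2m$, depth at most $\min(2m,1+\log n)$ and heights at most $m2^{m+1}$.
\item $x\sqsubseteq\val(A)$ for a mix-automaton of size at most $3\ZLC(x)$.
\end{enumerate}
In particular, $\LRC(x)\le\min\{2\ARC(x),6\ZLC(x)\}$.
\end{proposition}

See Appendix~\ref{app:upper} for the proof. For all large $n$, \citet[Theorem~1.2]{Mayer} gives a binary word of length $n$ with $\ARC(x)\ge n^{1/4-o(1)}\ZLC(x)$. So LRC can be polynomially smaller than ARC.

\subsection{Prediction from LRC}

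Our predictor, Harmonic Weight Update (HWU), regards the current links of all live rules as a weighted graph. It predicts by extending the observed symbols over this graph as smoothly as possible. After a mistake, it raises the weights of the links that form a bottleneck between $t$ and the past.

\begin{theorem}\label{thm:main}
There exists a statistically efficient and computationally feasible predictor (HWU) for $\LRC$. If $n\ge2$ and $x\in\Sigma^n$ has a lookahead repetition system of size $m$, depth $D$ and heights at most $B$, then
\begin{equation}\label{eq:main}
M_{\mathrm{HWU}}(x)=O\bigl(m\log(2B)\log(2D)\bigr).
\end{equation}
One may always take $B\le2n$. In particular:
\begin{enumerate}
\item $M_{\mathrm{HWU}}(x)=O(\ARC(x)\log n)$.
\item If $m=\ZLC(x)$, or $m$ is the size of a mix-automaton with $x\sqsubseteq\val(A)$, then
\[
M_{\mathrm{HWU}}(x)=O(m\,\mu\log\mu),\qquad\mu=1+\min(m,\log n).
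\]
\end{enumerate}
\end{theorem}

HWU takes no parameters. By the last item, it makes $O(m^2\log m)$ mistakes in total on an infinite mix-automatic sequence. The bound of \citet[Appendix~F]{K2} for such a sequence grows like a power of $\log n$ that depends on the automaton. The algorithm is developed in Appendix~\ref{app:hwu}, and the theorem is proved in Appendix~\ref{app:pools}.

\subsection{Compression Bounds}

\begin{definition}
For $\theta\ge1$, $\sZLC_\theta(x)$ is the least size of a synchronous program $P$ with $x\sqsubseteq\val(P)$ in which every path from the root meets at most $\theta$ distinct arities.
\end{definition}

\begin{theorem}\label{thm:sync}
For each fixed $\theta$, there exists a predictor $\Pi$ that is statistically and computationally efficient for $\sZLC_\theta$. Let $n\ge2$, $x\in\Sigma^n$, $m=\sZLC_\theta(x)$ and $\mu=1+\min(m,\log n)$. With constants depending on $\theta$:
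\begin{enumerate}
\item \textbf{Statistical Efficiency:} $M_\Pi(x)=O(m\log m\log\mu)$.
\item \textbf{Computational Efficiency:} $S_\Pi(x)\le\poly(m)\cdot\log n$.
\end{enumerate}
\end{theorem}

See Appendix~\ref{app:pools} for the proof. By Proposition~\ref{prp:lower}, the mistake bound is optimal up to the factor $\log\mu$.

The programs of \citet[Proposition~4.10]{K2} have all arities equal to $k$, so $\sZLC_1(x)\le k\lceil\log_k n\rceil\mathrm{AC}^{\mathrm R}_k(x)$ for every $k$. Thus $\theta=1$ handles RTL automaticity without knowing the base. The programs of polylogarithmic size in \citet[Lemma~F.5 and Proposition~F.8]{K2} use only the arities of the given mix-automaton. Thus every mix-automatic sequence is predicted, for a suitable $\theta$, in polylogarithmic space and time per symbol. The layered programs of \citet{K3} over an arity set $R$ fall under $\theta=|R|$. For them her state bound is quasilinear, while ours is only polynomial.

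A compression bound for ARC itself, and hence for LRC, is very unlikely.

\begin{theorem}\label{thm:hard}
\leavevmode
\begin{enumerate}
\item If a predictor is computationally efficient for $\ARC$ and makes at most $\poly(\ARC(x),\log|x|)$ mistakes on every $x$, then $\PSPACE\subseteq\Ppoly$.
\item If $\mathsf P=\PSPACE$, there exists a statistically and computationally efficient predictor for $\ARC$.
\item Suppose guesses and updates may be computed by non-uniform polynomial-size circuits. Then a statistically and computationally efficient predictor for $\ARC$ exists if and only if $\PSPACE\subseteq\Ppoly$.
\end{enumerate}
\end{theorem}

See Appendix~\ref{app:hard} for the proof.

\appendix

\section{Kernel Plurality}\label{app:kp}

\subsection{Proof of Theorem~\ref{thm:kp}}

\textbf{Structure.} The following facts hold in both variants. Covering is transitive, so every word outside $U_t$ is covered by a member of $U_t$. If $w'$ covers $w$, then $w'a$ covers $wa$, because $\rho_{wa}(\ell)=\rho_w(k\ell+a)$. Hence $U_t$ is prefix-closed and $U_t\subseteq V_t$. Both sets grow with $t$.

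For $t\ge1$, the word $\Dig_k(t)$ is vacuously covered by the all-zero word of the same length. So $b$ exists in Algorithm~\ref{alg:kp}, lies in $V_t$, and satisfies $t=\rho_b(\ell)$. If $\ell\ge1$, at least one word votes, and every vote is an observed symbol.

In the full variant, let $G=V_n$ and $g=\kappa$. In the layered variant, let $G$ be the words of one fixed length that ever lie in some $V_t$ with $t<n$, and let $g=m$. The witnessing automaton assigns to each word $e$ a sequence $Y_e[1]Y_e[2]\cdots$ such that $Y_e[\ell]=x[\rho_e(\ell)]$ whenever $\rho_e(\ell)<n$. This sequence depends only on the state reached by $e$, and in the layered variant also on $|e|$. Of two words with the same sequence (and the same length, in the layered variant), the earlier covers the later. Therefore $|G|\le kg+1$, and the words of $G$ have at most $g$ distinct sequences.

\textbf{Mistakes.} We refine the branch prediction argument of \citet[Proposition~A.3]{K2}. Consider the rounds with $b\in G$. At most $|G|$ of them have $\ell=0$. Assign each other round to the word $v=Y_b[1]\cdots Y_b[\ell-1]$.

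For each $v$, call \emph{heavy} one symbol $a$ that maximizes the number of distinct sequences $Y_e$, $e\in G$, beginning with $va$. Let $\lambda(v)$ count the $e\in G$ for which $Y_e$ continues $v$ with another symbol. Each such continuation at least halves the number of distinct sequences that agree with $Y_e$ so far. Hence $\sum_v\lambda(v)\le|G|\log g$.

The rounds assigned to $v$ have distinct words $b$, and each of these words votes in all later rounds assigned to $v$. At most $\lambda(v)$ of the rounds have a non-heavy outcome. Suppose a round with heavy outcome is a mistake. The winning symbol is non-heavy, so it has between $1$ and $\lambda(v)$ votes. Hence at most $\lambda(v)$ earlier rounds at $v$ had the heavy outcome. There are therefore at most $\lambda(v)+1\le2\lambda(v)$ mistakes of this kind.

In total there are at most $(kg+1)(1+3\log g)$ mistakes with $b\in G$. The layered variant uses at most $\lceil\log_k n\rceil$ lengths. Finally, every mistake of KP increases the count of a currently leading variant. So KP makes at most twice the smaller of the two counts, plus one.

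\textbf{State.} We store $t$, $x[0]$, the two mistake counts, and the following table for the full variant. It contains $U_t$ as a tree. For each $e\in V_t$, it contains a pointer to a member of $U_t$ that equals or covers $e$, and the symbol $x[\rho_e(0)]$ if that has been observed. This takes $O(k\kappa\log(2\kappa)+\log n)$ bits.

The table determines $x[i]$ for $1\le i<t$. Start with $w$ empty and $\ell=i$, and maintain $w\in U_t$, $\ell\ge1$, $\rho_w(\ell)\le i$ and $x[\rho_w(\ell)]=x[i]$. Append the digit $\ell\bmod k$ to $w$ to get a word $e$, and replace $\ell$ by $\lfloor\ell/k\rfloor$. If now $\ell=0$, output the symbol stored at $e$. Otherwise, let $w$ be the target of the pointer of $e$. This procedure is a DFAO for $x[:t]$ on unpadded inputs, with $O(k|U_t|)$ states. Its product with an automaton recognizing $\Dig_k(t)$ gives a DFAO for $x[:t+1]$.

\textbf{Time.} Let $A$ be either DFAO, and let $t$ be the length of the corresponding prefix. We have $\Dig_k(\rho_w(\ell))=w\Dig_k(\ell)$ for $\ell\ge1$. So covering can be tested by reachability in the product of two copies of $A$ with an automaton, of $O(\log t)$ states, that checks $\ell\ge1$ and $\rho_w(\ell)<t$. We generate $U_t$ in the order $\prec$ by testing each extension of a member against the earlier members. It has at most as many members as $A$ has states (for each length, in the layered variant). Thus both guesses and the next table take polynomial time. \qed

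\subsection{Proof of Proposition~\ref{prp:lower}}

We use a shattering construction of the kind known for the VC dimension of automata \citep{IT}. Take a full $k$-ary tree with $2^b-1$ internal vertices. It has at least $k2^b/4$ leaves. Choose a string $v_u\in\{0,1\}^b$ for each leaf $u$.

The states are the internal vertices, the bit strings of length at most $b$, and one further state $\top$, the only one with output $1$. The automaton descends the tree and enters the state $v_u$ on reaching the leaf $u$. At a nonempty string, digit $0$ deletes the first bit, and digit $1$ leads to $\top$ if the first bit is $1$. At $\top$, digit $0$ is a loop. All other transitions lead to the empty string.

Padding does not affect the output. The position with digits $u0^i1$ carries $v_u[i]$ for $i<b$, and all other positions carry $0$. An adversary can therefore choose these bits in order of position so that each is mispredicted.

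For $k=2$, use the complete tree and $n=2^{2b}$. Unroll the automaton into $2b$ levels, replacing the states reached after $2b$ digits by their outputs. Only $\top$ and the empty string occur at more than one level, so this synchronous program has size $O(2^b)$. \qed

\section{Harmonic Weight Update}\label{app:hwu}

\subsection{An Energy Inequality}

Consider a finite multigraph on a vertex set $V$, with arbitrarily oriented edges $h$ of weights $w_h>0$. Fix $K\subseteq V$, $t\in V\setminus K$ and $1<p\le2$. For $u:V\to\mathbb R$, let $\nabla_hu$ be the difference of $u$ across $h$, and put
\[
\En(u)=\sum_h w_h|\nabla_hu|^p,\qquad
\capa=\min\{\En(\psi):\psi(t)=1,\ \psi|_K=0\}.
\]
Truncation to $[0,1]$ does not increase $\En$. So when the prescribed values lie in $\{0,1\}$, a minimizer over $[0,1]^V$ is also a minimizer over $\mathbb R^V$.

\begin{lemma}\label{lem:energy}
Let $u\in[0,1]^V$ minimize $\En$ among the functions that agree with it on $K$. If $v\in[0,1]^V$ agrees with $u$ on $K$ and $|v(t)-u(t)|\ge1/2$, then
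\[
\En(v)-\En(u)\ge2^{-9}(p-1)\capa.
\]
\end{lemma}

\begin{proof}
Put $f=v-u$, $a_h=\nabla_hu$, $b_h=\nabla_hf$ and $s_h=|a_h|+|b_h|$. Let $\eta_h\in[0,1]$ be the quadratic mean of $f$ over the two ends of $h$, so that $|\nabla_h(f^2)|\le2\eta_h|b_h|$. We drop the index $h$ and omit the edges with $s=0$. Define
\[
Q=\sum w\,s^{p-2}b^2,\qquad I=\sum w\,s^{p-1}\eta|b|,\qquad J=\sum w\,s^p\eta^2.
\]
Since $u$ is a minimizer, every $\varphi$ vanishing on $K$ satisfies
\begin{equation}\label{eq:euler}
\sum w\operatorname{sgn}(a)|a|^{p-1}\nabla\varphi=0.
\end{equation}
The derivative of $|z|^p$ is absolutely continuous, and $|a+\xi b|^{p-2}\ge s^{p-2}$ for $0\le\xi\le1$. Taylor's formula with integral remainder and \eqref{eq:euler} for $\varphi=f$ give
\begin{equation}\label{eq:taylor}
\En(v)-\En(u)\ge\tfrac12(p-1)Q.
\end{equation}

Next take $\varphi=f^2\cdot(u-\frac12)$. If $\bar u$ is the mean of $u$ over the ends of an edge, then $\nabla\varphi=\eta^2a+(\bar u-\frac12)\nabla(f^2)$. As $|\bar u-\frac12|\le\frac12$, equation \eqref{eq:euler} yields
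\[
\sum w|a|^p\eta^2\le\sum w|a|^{p-1}\eta|b|\le I.
\]
Also $\sum w|b|^p\eta^2\le\sum w|b|^p\eta\le I$. Since $s^p\le2(|a|^p+|b|^p)$, we get $J\le4I$. By Cauchy--Schwarz, $I^2\le JQ$, and hence $I\le4Q$.

The function $\psi=\min(1,4f^2)$ equals $1$ at $t$, vanishes on $K$, and has $|\nabla\psi|\le8\eta|b|$. Therefore
\[
\capa\le64\sum w\,\eta|b|^p\le64I\le256Q.
\]
Combining this with \eqref{eq:taylor} proves the lemma.
\end{proof}

\subsection{The Algorithm}

The algorithm keeps a finite \emph{pool} of live rules with positive weights. Before round $t$ it may be given new live rules $h$, with initial weights $\pi_h$. These weights must sum to at most $1$ over the whole run. It is also given an integer $c=c_t\ge1$, nondecreasing in $t$, and it sets $p=1+1/c$.

In round $t$, the graph has one edge for each rule in the pool, namely its current link. The set $V$ consists of $t$ and the ends of these links, and $K=V\cap[t]$. Let
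\[
E=\frac12\sum_{a\in\Sigma}\min\bigl\{\En(u):u(i)=\mathbf 1[x[i]=a]\text{ for all }i\in K\bigr\}.
\]
For $b\in\Sigma$, define $E_b$ in the same way, with the additional constraint $u(t)=\mathbf 1[b=a]$. If no path joins $t$ to $K$, the algorithm guesses a fixed symbol and performs only step~3 below.

\begin{algorithm}[H]
\caption{One round of Harmonic Weight Update}\label{alg:hwu}
\begin{enumerate}\itemsep0pt
\item guess a symbol $\hat x_t$ with $E_{\hat x_t}\le\min_bE_b+\capa/(2^{11}c)$, and receive $x[t]$
\item \textbf{if} $\hat x_t\ne x[t]$ \textbf{then}
\begin{enumerate}\itemsep0pt
\item find $\psi\in[0,1]^V$ with $\psi(t)=1$, $\psi|_K=0$ and $\En(\psi)\le2\capa$
\item \textbf{for} each $h$: $\ g_h\leftarrow2^{-c-1}\lfloor2^{c+1}|\nabla_h\psi|\rfloor$;\quad $w_h\leftarrow w_h\bigl(1+g_h/(2^{14}c)\bigr)$
\end{enumerate}
\item \textbf{for} each rule whose current link is now resolved: delete the rule if the link joins different symbols, and otherwise advance to its next link
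\end{enumerate}
\end{algorithm}

In step~3 we also permit deleting a rule instead of advancing it.

Steps 1 and 2 require minimizing explicit convex functions over a cube. The ellipsoid method does this to additive error $\xi$ in time polynomial in the input size and $\log(1/\xi)$ \citep[Section~4.3]{GLS}. When $t$ is joined to $K$, we have $\capa\ge\min_hw_h/|V|^2$. So a round takes time polynomial in $c$ and the description of the pool. Each mistake lengthens each weight by $O(c)$ bits.

\subsection{Mistake Bound}

Let $H$ be a finite set of rules that enter the pool at some time. Call round $t$ \emph{$H$-connected} if some path from $t$ to $K$ consists of at most $2^{c_t}$ current links of rules of $H$ in the pool.

\begin{proposition}\label{prp:hwu}
The number of mistakes in $H$-connected rounds $t<n$ is at most
\[
2^{16}\,c_{n-1}\sum_{h\in H}\ln(2/\pi_h).
\]
\end{proposition}

\begin{proof}
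Consider the potential $\Phi=\sum_hw_h-E$, where the sum is over the pool. We show that it increases only through the arrival of new rules.

Adding an edge or raising a weight does not decrease $E$. Neither does raising $c$, since all differences lie in $[-1,1]$. So a new rule adds at most $\pi_h$ to $\Phi$.

Observing $x[t]$ replaces $E$ by $E_{x[t]}\ge E$. Suppose step~2 is executed. Let $u$ be a minimizer in the term $a=x[t]$ of $E$. The value $u(t)$ is at distance at least $1/2$ from $0$ or from $1$. By Lemma~\ref{lem:energy}, at least one of $E_{\hat x_t}$ and $E_{x[t]}$ is at least $E+\capa/(2^{10}c)$. By the choice of $\hat x_t$,
\[
E_{x[t]}\ge E+\capa/(2^{11}c).
\]
If $g_h>0$, then $|\nabla_h\psi|\ge2^{-c-1}$, so $g_h\le|\nabla_h\psi|\le4|\nabla_h\psi|^p$. Thus $\sum_hw_hg_h\le8\capa$, and step~2 adds total weight at most $\capa/(2^{11}c)$. The increase of $E$ pays for this.

In step~3, a resolved link with different symbols contributes exactly $w_h$ to $E$, so deleting its rule leaves $\Phi$ unchanged. A resolved link with equal symbols contributes $0$, so advancing or deleting its rule does not increase $\Phi$. We conclude that $\Phi\le1$ at the start of every round.

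At the start of a round, the current link of any rule $h$ has an end outside $K$. So we can label $V$ by symbols, consistently with $x[:t]$, in such a way that both ends of this link agree. The indicator functions of this labelling show that $E\le\sum_{h'\ne h}w_{h'}$. Hence $w_h\le\Phi\le1$, and no weight ever exceeds $2$.

Now take a mistake in an $H$-connected round. Along the path, $\psi$ falls from $1$ to $0$, so the sum of $g_h$ over the path is at least $1-2^c2^{-c-1}=1/2$. Since $\ln(1+z)\ge z/2$ on $[0,1]$, the quantity $\sum_{h\in H}\ln(w_h/\pi_h)$ grows by at least $1/(2^{16}c)$. Here a rule counts with weight $\pi_h$ before it arrives and with its last weight after it is deleted. This quantity starts at $0$, never decreases, and is at most $\sum_{h\in H}\ln(2/\pi_h)$.
\end{proof}

\section{Upper Bounds on LRC}\label{app:upper}

\subsection{Occurrences and Descents}

Fix a mix-automaton $A$. As in \citet[Appendix~E]{K2}, each walk from $q_0$ to $q$ defines an \emph{occurrence} of $q$. The empty walk gives $\ell\mapsto\ell$. If $\rho$ is an occurrence of $q$ and $j<d_q$, then $\ell\mapsto\rho(d_q\ell+j)$ is an occurrence of $\delta(q)[j]$. By induction, an occurrence $\rho$ of $q$ has start smaller than its step, and
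\begin{equation}\label{eq:occ}
\val(A)[\rho(\ell)]=y_q[\ell]\qquad(\ell\ge1).
\end{equation}

The \emph{descent} of $t\ge1$ starts with $q_0$ and $\ell_0=t$. While $\ell_i\ge1$, it sets
\[
j_i=\ell_i\bmod d_{q_i},\qquad\ell_{i+1}=\lfloor\ell_i/d_{q_i}\rfloor,\qquad q_{i+1}=\delta(q_i)[j_i].
\]
The occurrence $\rho_i$ of $q_i$ given by this walk satisfies $\rho_i(\ell_i)=t$. We say that the descent \emph{visits} the states $q_i$ with $\ell_i\ge1$.

The next lemma says that an occurrence with smaller step lags behind $\rho_i$ by at most one index. Occurrences of least step also underlie the upper bound of \citet{Mayer}.

\begin{lemma}\label{lem:descent}
For each state $q$ visited by the descent of $t$, let $\alpha_q$ be an occurrence of $q$. Suppose that $\st(\alpha_{q_i})\le\st(\rho_i)$ whenever $\ell_i\ge1$. Then some path joins $t$ to $[t]$, uses only positions below $2t$, and has at most as many edges as the descent has steps, hence at most $1+\log t$. Each edge has one of two forms, where $q$ is visited and $j<d_q$:
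\begin{enumerate}
\item[(a)] $\{\alpha_q(j),0\}$, with $\alpha_q(j)\ge t$;
\item[(b)] $\{\alpha_q(d_q\ell+j),\alpha_{q'}(\ell)\}$, where $q'=\delta(q)[j]$ is visited, $\ell\ge1$, $\alpha_q(d_q\ell+j)\ge t$, and both $\alpha_q(d_q(\ell-1)+j)$ and $\alpha_{q'}(\ell-1)$ are less than $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z_i=\alpha_{q_i}(\ell_i)$ if $\ell_i\ge1$, and $z_i=0$ otherwise. The only occurrence of step $1$ is the identity, so $z_0=t$. For $\ell_i\ge1$,
\[
\alpha_{q_i}(\ell_i-1)<\st(\alpha_{q_i})\,\ell_i\le\st(\rho_i)\,\ell_i\le t.
\]
In particular, $\st(\alpha_{q_i})\le t$ and $z_i<2t$. Follow $z_0,z_1,\dots$ until the first term below $t$. If $\ell_{i+1}=0$, then $\ell_i=j_i$ and $\{z_i,z_{i+1}\}$ has form (a). Otherwise it has form (b) with $\ell=\ell_{i+1}$, by the displayed inequality for $i$ and $i+1$. Remove any cycles from this walk.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:upper}}

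\textbf{Item 1.} Replace each literal at a position $z\ge1$ by $e_z$. Replace each equation by the rule $(\alpha,\beta)$ and, if $\beta(0)\ge1$, the anchor $e_{\beta(0)}$. Suppose $t=\beta(\ell)>\alpha(\ell)$ with $\ell\ge1$. Then the rule has height at most $t$, it is live at time $t$, and its current link is $\{\alpha(\ell),t\}$. Every other $t\ge1$ has an anchor.

\textbf{Item 2.} For each reachable $q$, let $\alpha_q$ be an occurrence of least step. Its walk repeats no state, so $\st(\alpha_q)\le\prod_{q'}d_{q'}\le2^m$. For each $j<d_q$, take the anchor of $\alpha_q(j)$ if this position is positive. Also take the rule with links
\[
\{\alpha_q(d_q\ell+j),\ \alpha_{\delta(q)[j]}(\ell)\},\qquad\ell=1,2,\dots
\]
This gives at most $2m$ rules, of height at most $m2^{m+1}$. The rules of the second kind are always live, by \eqref{eq:occ}.

Apply Lemma~\ref{lem:descent}. An edge of form (a) is the current link of an anchor. An edge of form (b) is the current link of a rule of the second kind. The starts of that rule are at most the ends of the edge, and its steps are at most its starts. So all rules used have height below $2t$.

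\textbf{Item 3.} Given a program $P$, turn each symbol $a$ that it uses into a state with output $a$ and two loops. Give each vertex $q$ the output $\val_P(q)[0]$. By induction from the symbols upward, $\val_P(q)\sqsubseteq y_q$. The size at most triples. \qed

\section{HWU for LRC and for Synchronous Programs}\label{app:pools}

\subsection{Proof of Theorem~\ref{thm:main}}

For a constant $c$, let $\Pi_c$ be Algorithm~\ref{alg:hwu} with the following supply of rules. A rule $h$ arrives in the first round $t$ with $\|h\|\le2t$, if it is live then, and has $\pi_h=1/(32\|h\|^6)$. At most $16i^4$ rules have height $i$, so these weights sum to less than $1$. The pool in round $t$ consists of all live rules of height at most $2t$. Storing the history and the weights, $\Pi_c$ uses time and space $\poly(t,c)$.

Let $H$ be the given system, and take $c=\lceil\log(2D)\rceil$. Every round $1\le t<n$ is $H$-connected. By Proposition~\ref{prp:hwu}, $\Pi_c$ makes $O(c\,m\log(2B))$ mistakes.

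To remove the dependence on $c$, we use weighted majority \citep{LW}. Expert $c\ge1$ guesses a fixed symbol before round $c$ and follows $\Pi_c$ from then on. It starts with weight $2^{-c}$, which is halved at each of its mistakes. HWU guesses the symbol with the largest total weight. In round $t$, all experts $c>t$ have so far behaved identically, so only $t$ experts need to be simulated. Hence HWU is feasible.

Each mistake of HWU multiplies the total weight by at most $3/4$. Therefore
\[
2^{-2c-M_{\Pi_c}(x)}\le(3/4)^{M_{\mathrm{HWU}}(x)},
\]
which gives \eqref{eq:main}. Rules of height above $2n$ are never used, so we may take $B\le2n$. Statistical efficiency follows from $D\le\LRC(x)\le n$. The two special cases follow from Proposition~\ref{prp:upper}. \qed

\subsection{Proof of Theorem~\ref{thm:sync}}

In a synchronous program, all occurrences of a vertex have the same step. Any of them can therefore serve as $\alpha_q$ in Lemma~\ref{lem:descent}, and it suffices to watch progressions that pass through earlier mistakes.

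\textbf{The predictor.} We run Algorithm~\ref{alg:hwu}, starting from an empty pool. If $s$ mistakes precede round $t$, we take
\[
c_t=\bigl\lceil\log\bigl(2+\min(s,\lfloor\log(t+1)\rfloor)\bigr)\bigr\rceil.
\]
Let $R_s$ be the set of products $d_1^{a_1}\cdots d_\theta^{a_\theta}$ with $1\le d_i,a_i\le s$. After the $s$-th mistake, made in round $t$, we do the following.
\begin{enumerate}
\item For each $r\in R_s$ with $r\le t$, we start \emph{tracking} the progression $\ell\mapsto(t\bmod r)+r\ell$.
\item For all tracked $\alpha,\alpha'$ with $\st(\alpha')=d\st(\alpha)$ and $2\le d\le s$, and all $j<d$, we add the rule with links $\{\alpha(d\ell+j),\alpha'(\ell)\}$, $\ell\ge\ell^*$. Here $\ell^*$ is least with $\alpha(d\ell^*+j)>t$. Note that $\ell^*\ge1$, since $\alpha(j)<\st(\alpha')\le t$.
\item For all tracked $\alpha$ and $j<s$ with $\alpha(j)>t$, we add the anchor of $\alpha(j)$. It is deleted when its first link is resolved.
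\end{enumerate}
Copies of a rule added at different times are treated as different rules. The number $N_s$ of new rules is at most $(2s)^{O(\theta)}$. Each receives the weight $1/(s(s+1)N_s)$, so the initial weights sum to at most $1$.

\textbf{Mistakes.} Let $P$ be a program of size $m$ witnessing $\sZLC_\theta(x)$. View it as a mix-automaton, as in Appendix~\ref{app:upper}. The descent of $t<n$ has $\ell_i<|\val_P(q_i)|$ throughout. So it visits only vertices of $P$, and it has at most $m$ steps. For $s\ge m$, the set $R_s$ contains the step of the occurrences of every vertex.

Ignore the first $m$ mistakes. For each vertex $q$, consider the first remaining mistake whose descent visits $q$, if there is one. Let $\alpha_q$ be the occurrence of $q$ in this descent. It is tracked from that time on. At most $m$ mistakes define a new $\alpha_q$.

For each $j<d_q$, put in $H$ the anchor of $\alpha_q(j)$ added when $\alpha_q$ was defined, if any. If $q'=\delta(q)[j]$ and $\alpha_{q'}$ is also defined, put in $H$ the rule for $(\alpha_q,\alpha_{q'},j)$ added when the later of the two was defined. By \eqref{eq:occ}, this rule stays live. We have $|H|\le2m$.

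Consider any other mistake, in round $t$. Each vertex visited by its descent received its $\alpha_q$ earlier, so Lemma~\ref{lem:descent} applies. The first end of each edge on the resulting path is at least $t$, and so was unobserved when the corresponding rule was added. Hence each edge is the current link of a rule of $H$. The path has at most $\min(m,1+\log t)\le2^{c_t}$ edges, so the round is $H$-connected.

Write $M=M_\Pi(x)$. Proposition~\ref{prp:hwu} gives
\[
M\le2m+O\bigl(c_{n-1}\,m\log(M+2)\bigr).
\]
Since $c_{n-1}=O(\log(M+2))$, it follows that $\log(M+2)=O(\log m)$. Then $c_{n-1}=O(\log\mu)$, and $M=O(m\log m\log\mu)$.

\textbf{State.} We store $t$, the mistake count in unary, $x[0]$, the pool, and the tracked progressions with their latest observed symbols. With each rule we also store the symbol at the observed end of its current link, if there is one.

These symbols are always available. For an anchor, the symbol is $x[0]$. For any other rule, put $r'=\st(\alpha')$. Both ends of its link with index $\ell$ lie in $[r'\ell,r'(\ell+1))$. So when the rule advances, both ends of its new link are unobserved, and we record the earlier one when it arrives. For the first link, the end $\alpha'(\ell^*)$ is either unobserved or is the latest observed position of $\alpha'$.

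There are $\poly(M)$ rules and progressions. Their parameters have $O(\log n)$ bits, and the weights have $\poly(M)$ bits. This proves the compression bound, and each round takes time polynomial in the length of the state. \qed

\section{Compression and Polynomial Space}\label{app:hard}

\subsection{Computing with Arithmetic Repetitions}

We store the registers of a machine in the residues of a position, in the spirit of \citet{Conway}. We identify two symbols of $\Sigma$ with $0$ and $1$.

\begin{lemma}\label{lem:sim}
Let $G(z,i)\in\{0,1\}$, for $z\in\{0,1\}^N$ and $0\le i<2^N$, be computable in space $\poly(N)$. For each $N$ there is a word $w$, with $\log|w|\le\poly(N)$, such that for all $z$ and all $T\le2^N$,
\[
\ARC\bigl(w\,G(z,0)\,G(z,1)\cdots G(z,T-1)\bigr)\le\poly(N).
\]
Neither $w$ nor the polynomials depend on $z$ or $T$.
\end{lemma}

\begin{proof}
Take a Turing machine with a read-only input tape and $\poly(N)$ binary work cells. Its input has $2N$ fields of fixed width: the bits of $z$, and the residues of $i$ modulo the first $N$ primes. It recovers $i$ by exhaustive search, and accepts exactly when $G(z,i)=1$.

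Its \emph{registers} are the input fields, the work cells, and a control register holding the state and the two head positions. Assign them distinct primes of size $\poly(N)$, each at least the number of values of its register. The residue fields are assigned their own moduli. Let $P$ be the product of these primes, so that $N\le\log P\le\poly(N)$. By the Chinese remainder theorem, configurations are encoded by distinct residues modulo $P$.

Partition the integers $t\ge P$ by their residue in the control register. When this is a non-halting control value, partition further by the residues in the scanned field and the scanned cell. This gives $\poly(N)$ residue classes. On a class that describes a step of the machine, the step changes each register by a fixed amount. So it is performed by $t\mapsto t-\Delta$, for some $\Delta\in\{1,\dots,P\}$ depending only on the class.

Define $w$, of length $2P^2$, as follows. On a class that describes a step, set $w[t]=w[t-\Delta]$. On the accepting classes, set $w[t]=1$. On the remaining classes and on $[P]$, set $w[t]=0$. A class of the first kind needs one equation. Each other class, and $[P]$, needs one literal and one equation. Hence $\ARC(w)\le\poly(N)$.

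A halting run has fewer than $P$ steps, and each step lowers the position by at most $P$. So if $t\ge P^2$ encodes an initial configuration, the simulated run stays at positions at least $P$, and $w[t]$ is its output.

Let $t_z\in[P^2,P^2+P)$ encode the initial configuration for $(z,0)$. Let $\Delta_0\in[1,P)$ be congruent to $1$ modulo the first $N$ primes and to $0$ modulo the others. For $i<2^N$, the position $t_z+i\Delta_0$ is less than $2P^2$ and encodes the initial configuration for $(z,i)$. One more equation therefore copies the required suffix out of $w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\textbf{Item 1.} The state reached after reading $w$ will serve as advice. The remaining steps follow the standard route from hardness to unpredictability \citep{BF,BFNW,NW}.

Let $f:\{0,1\}^\lambda\to\{0,1\}$ be the restriction of a $\PSPACE$ language to a large length $\lambda$. Let $\mathbb F$ be a field of size $2^b$, with $\lambda+2\le2^b\le2\lambda+4$. The multilinear extension $\tilde f:\mathbb F^\lambda\to\mathbb F$ is computable in space $\poly(\lambda)$. For $j<b$, let $g_j:\{0,1\}^{\lambda b}\to\{0,1\}$ give its $j$-th output bit.

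It suffices to find circuits of size $\poly(\lambda)$ that compute each $g_j$ on all but a fraction $\varepsilon=1/(3b(\lambda+1))$ of its inputs. Indeed, take a line through a given point in a uniformly random direction, and evaluate $\tilde f$ at $\lambda+1$ nonzero parameters on it. Each of these points is uniform, so all the values are correct with probability at least $2/3$. Interpolation then recovers $f$ at the given point. Taking a majority of $O(\lambda)$ trials and fixing the random choices gives an exact circuit.

Choose a prime $q\in[\lambda b,2\lambda b]$. Let $z$ encode $\lambda$, $j$ and a table $\zeta:\mathbb F_q^2\to\{0,1\}$, using $N=\Theta(q^2)$ bits. Let $F_i$ be the polynomial over $\mathbb F_q$ whose coefficients are the base-$q$ digits of $i$. Put
\[
X_i=\{(a,F_i(a)):0\le a<\lambda b\},\qquad G(z,i)=g_j(\zeta|_{X_i}).
\]
The function $G$ is computable in polynomial space. Apply Lemma~\ref{lem:sim}, and write $x_z=w\,G(z,0)\cdots G(z,T-1)$. On $x_z$, the predictor's state size and number of mistakes are at most some $M=\poly(\lambda)$ that does not depend on $T\le2^N$. Choose a constant $c$ such that $T=q^c\ge M/\varepsilon$.

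Fix $j$, and let $\zeta$ be uniformly random. For some $i<T$, the predictor errs on the symbol $G(z,i)$ with probability at most $M/T\le\varepsilon$. Fix $\zeta$ outside $X_i$ so that this bound still holds, and let $u=\zeta|_{X_i}$.

For $i'<i$, the polynomials $F_{i'}$ and $F_i$ are distinct and have degree less than $c$. So $G(z,i')$ depends on fewer than $c$ bits of $u$, and has a circuit of constant size. Hardwire the predictor's state after $w$. Feed it $G(z,0),\dots,G(z,i-1)$, and output its guess. This simulates at most $T$ rounds, on states of size at most $M$. It is therefore a circuit of size $\poly(\lambda)$, and it computes $g_j(u)$ with error at most $\varepsilon$.

\textbf{Item 2.} We implement ARC-MUWU \citep[Theorem~4.11 and Appendices~B, C]{K2}, which makes $O(\ARC(x)\log n)$ mistakes. In round $t$, it takes a weighted vote among hypotheses indexed by pairs of progressions with parameters at most $t$. A hypothesis falsified by the history has weight $0$. Any other has weight $2^i$, where $i$ counts the earlier guesses that it ruled out. Each such guess was a mistake.

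As the state, we keep $t$, a smallest arithmetic repetition system for $x[:t]$, and the list of mistakes with their times and guesses. Since ARC is monotone under prefixes \citep[proof of Proposition~G.2]{K2}, this takes $O(\ARC(x)\log^2n)$ bits.

Any past symbol can be found by following copies back to a literal. Thus the weights and the vote can be computed in space polynomial in the length of the state. So can the next smallest system, by exhaustive search, since its size grows by at most one. Both outputs have polynomial length. If $\mathsf P=\PSPACE$, they can be computed bit by bit in polynomial time.

\textbf{Item 3.} The proof of item~1 uses only circuits for the guess and the update. Conversely, if $\PSPACE\subseteq\Ppoly$, the two functions in item~2 have polynomial-size circuits. \qed

\end{document}
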